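\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\baselineskip 14pt

\title{A note on tight fibered knots with ribbon difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baker's theorem that tight fibered knots $K_0$ and $K_1$ are isotopic whenever $K_0 \# -K_1$ is ribbon.
\end{abstract}
\maketitle

Baker conjectured that a concordance class contains at most one {\em tight fibered} knot, meaning a fibered knot in $S^3$ whose open book supports the tight contact structure \cite{baker}. He proved that two such knots are equal if their difference is ribbon. This is Theorem~\ref{thm:main} below, and the purpose of this note is to prove it directly.

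Knots are smooth and oriented, $-K$ is the reversed mirror image of $K$, and equality of knots means isotopy of oriented knots.

Baker's proof uses the invariant $\tau$ and a lemma of Gordon \cite{gordon} to show that tight fibered knots are minimal under homotopy ribbon concordance. It then applies Miyazaki's theorem on the prime summands of a ribbon connected sum \cite[Theorem~5.5]{miyazaki}, with Perelman's work supplying the passage from $S^3$ to homology spheres. Most of the difficulty lies in Miyazaki's theorem. Agol and Ren recently gave a simpler proof of a version of it, based on their classification of the minimal compressions of a surface homeomorphism into six forms \cite[Theorem~1.13]{agolren}. Both routes begin with a handlebody provided by Casson and Gordon \cite{cassongordon}.

We begin with the same handlebody, but we replace minimality of the knots by a property of that one $3$--manifold: the two fibers have least genus in it. This forces every characteristic annulus to run from one fiber to the other, so the annuli cut the two knot exteriors into pieces that correspond one by one. No ribbon concordance order, compression bodies, prime decompositions or induction are needed, and torus knots, cables and connected sums need no separate treatment. The use of $\tau$ comes from Baker. Studying an extended monodromy through the characteristic submanifold, and pairing the fixed points of its periodic parts, are ideas found in Bonahon's work \cite{bonahon}. Miyazaki also relies on the characteristic submanifold.

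\medskip
We quote three standard results.

\begin{enumerate}[(A)]
\item If a fibered knot in $S^3$ is ribbon, then its closed monodromy extends over a handlebody \cite[Theorem~5.1]{cassongordon}.

\item A tight fibered knot $K$ has $\tau(K)=g(K)$ \cite{hedden}. If $S^3$ bounds a smooth homology $4$--ball, then every smooth connected orientable surface in that ball with boundary $K$ has genus at least $\tau(K)$ \cite[Theorem~1.1]{os}.

\item Let $H$ be a handlebody and $F\subset \bdry H$ a compact incompressible surface whose complement is an incompressible annulus. There is a finite union $\A$ of disjoint properly embedded incompressible annuli, with $\bdry\A\subset\Int F$ and none parallel into $F$, with the following properties. Every diffeomorphism of the pair $(H,F)$ is isotopic to one that preserves $\A$. Every {\em piece} $R$ of $H$ cut along $\A$ is an $I$--bundle with $\bdry I$--bundle $R\cap F$, or is a solid torus, or is {\em rigid}, meaning that every diffeomorphism of the pair $(R,R\cap F)$ is isotopic to one of finite order.
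\end{enumerate}

Statement (C) is the geometric decomposition of the pair $(H,F)$; see \cite{bonahonsurvey}, or \cite[Section~2]{agol} for a summary in the language of pared manifolds. The surface $\A$ is the frontier of the characteristic submanifold \cite{js,johannson}, and Seifert pieces are solid tori because their fundamental groups are free. By Thurston's theorem for Haken manifolds, a piece that is neither an $I$--bundle nor Seifert has a finite volume hyperbolic metric with geodesic boundary $R\cap F$ \cite{morgan}. Its diffeomorphisms are isotopic to isometries by Mostow--Prasad rigidity and \cite{waldhausen}, so it is rigid.

We also use the following consequence of the Mayer--Vietoris sequence:
\begin{equation}\label{eq:onto}
H_1(\bdry Y)\to H_1(Y) \text{ is onto for every compact $3$--manifold } Y\subset S^3. \tag{$*$}
\end{equation}

\medskip
Now fix tight fibered knots $K_0$ and $K_1$ such that $K_0\#-K_1$ is ribbon. Let $K_i$ have exterior $E_i$, fiber $F_i$ and monodromy $\phi_i$, with $\phi_i$ the identity on $\bdry F_i$. The closed fiber of $K_0\#-K_1$ is $F_0\cup P\cup -F_1$, where $P$ is an annulus, and the closed monodromy is $\phi_0\cup\mathrm{id}\cup\phi_1$. By (A) this map extends to a diffeomorphism $\Phi$ of a handlebody $H$. The mapping torus $W$ of $\Phi$ has
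\[ \bdry W=E_0\cup(P\times S^1)\cup -E_1 ,\]
and the product structure on $P\times S^1$ carries the oriented meridian and longitude of $K_0$ to those of $K_1$.

\begin{lemma}\label{lem:genus}
Every compact connected orientable surface $G\subset H$ with $\bdry G=\bdry F_i$ has $g(G)\geq g(F_i)$.
\end{lemma}

\begin{proof}
Since $H_1(E_0)=H_1(E_1)=\Z$, the map $\Phi_*-1$ is onto on $H_1(\bdry H)=H_1(F_0)\oplus H_1(F_1)$. It is therefore onto, and hence invertible, on the quotient $H_1(H)$. By the Wang sequence $W\to S^1$ is a homology equivalence, and then so is each inclusion $E_i\to W$. Thus attaching $P\times D^2$ to $W$ along $P\times S^1$ gives a homology cobordism between two $3$--spheres, in which $\bdry F_0$ and $\bdry F_1$ are copies of $K_0$ and $K_1$. (This construction is Casson and Gordon's.) Cap off the sphere not containing $\bdry F_i$ with a $4$--ball, and push $\Int G$ into $\Int H$. Now $G$ spans $K_i$ in a homology ball, so $g(G)\geq\tau(K_i)=g(F_i)$ by (B).
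\end{proof}

Taking $G=F_{1-i}\cup P$ shows that $g(F_0)=g(F_1)$. If this genus is zero then both knots are trivial, so assume it is positive. A compression of $F_i$ would lower its genus, after discarding any closed component. Hence $F=F_0\cup F_1$ is incompressible in $H$, and so is $P$. Let $\A$ be given by (C), and isotope $\Phi$ as a map of $(H,F)$ so that it preserves $\A$. This does not change $(W,E_0,E_1)$ up to diffeomorphism.

\begin{lemma}\label{lem:annuli}
Every annulus of $\A$ joins $F_0$ to $F_1$. Every piece $R$ meets each $F_i$ in a connected surface $S_i$, and $R$ is either rigid or a product $S_0\times I$ with ends $S_0$ and $S_1$.
\end{lemma}

\begin{proof}
First, {\em each curve $\gamma$ of $\bdry\A$ separates $\bdry H$.} Say $\gamma\subset F_i$ and its $\Phi$--orbit consists of $m$ curves. The orbit sweeps out a torus in $E_i\subset S^3$, which bounds a submanifold $Y\subset\Int E_i$. Under the fibration, $H_1(\bdry Y)$ has image $m\Z$ in $H_1(S^1)$, and by \eqref{eq:onto} so does $H_1(Y)$. So the fiber $Y\cap F_i$ of $Y$ has $m$ components. It has only $m$ boundary curves, so $\gamma$ is the whole boundary of one component. Since $H_1(\bdry H)\to H_1(H)$ is onto, it follows that every loop in $H$ meets each annulus of $\A$ an even number of times. Thus each annulus separates $H$.

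Second, {\em if a union of pieces is a solid torus $V$, then its frontier annuli are longitudinal in $V$.} These annuli are incompressible, so they and the complementary annuli $V\cap\bdry H$ all wind the same number $p\geq1$ of times around $V$. A generator of $H^1(V;\Z/p)$ vanishes on all of them, so by Mayer--Vietoris it extends to a class $\alpha\in H^1(H;\Z/p)$ that vanishes on $H-V$. Then $\alpha$ vanishes on every loop in $\bdry H-\bdry\A$. As the curves of $\bdry\A$ separate, such loops generate $H_1(\bdry H)$ and hence $H_1(H)$. So $\alpha=0$ and $p=1$.

Now suppose an annulus $A$ of $\A$ has both ends in, say, $F_0$. Being incompressible and separating, it cuts $H$ into two handlebodies. Let $V$ be the one that misses $P\cup F_1$, and let $S=V\cap F_0$. The other one has boundary $G\cup P\cup F_1$, where $G=(F_0-S)\cup A$. So $G$ is connected and orientable, with $\chi(G)=\chi(F_0)-\chi(S)$, and Lemma~\ref{lem:genus} gives $\chi(S)\geq 0$. No component of $S$ is a disk, so $S$ is an annulus and $V$ is a solid torus. By the previous paragraph $A$ is parallel to $S$, contrary to (C).

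Therefore, if $\A$ has $k$ annuli, then each of $H$, $F_0$ and $F_1$ is cut into exactly $k+1$ parts. Every piece $R$ meets both $F_0$ and $F_1$, so it contains exactly one part $S_i$ of each. If $R$ is an $I$--bundle, it is a product because $R\cap F$ is disconnected. If $R$ is a solid torus, then $\bdry R$ consists of $S_0$, $S_1$ and two further annuli, all four longitudinal, and again $R$ is a product.
\end{proof}

By Lemma~\ref{lem:annuli}, the annuli of $\A\cup P$ sweep out copies of $T^2\times I$ in $W$, each joining a torus in $E_0$ to a torus in $E_1$. Each copy determines an isotopy class of homeomorphisms between its two ends, which we call the {\em matching}. For a piece $R$, let $\psi\colon R\to R$ be the first return map of $\Phi$, and let $Y_i\subset E_i$ be the mapping torus of $\psi|_{S_i}$. The annuli of $\A\cup P$ in $\bdry R$ are the {\em sides} of $R$. They match $\bdry Y_0$ with $\bdry Y_1$.

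\begin{lemma}\label{lem:match}
The matching $\bdry Y_0\to\bdry Y_1$ extends to a homeomorphism $Y_0\to Y_1$.
\end{lemma}

\begin{proof}
The statement is unaffected by isotopies of $\psi$ as a map of $(R,S_0,S_1)$. If $R=S_0\times I$, then $\psi$ is isotopic to $\psi|_{S_0}\times\mathrm{id}$ \cite[Lemma~3.5]{waldhausen}. Its mapping torus is then $Y_0\times I$, and we are done.

Otherwise $R$ is rigid, and we may assume that $\psi$ generates a finite cyclic group $C$. This group preserves $S_0$, $S_1$ and the orientation of $R$. An element that preserves a side rotates it, so the action is free on the sides. Point stabilizers are cyclic groups of rotations, so the singular set of the orbifold $R/C$ consists of disjoint circles and arcs. The arcs join the cone points of the $2$--orbifolds $Q_0=S_0/C$ and $Q_1=S_1/C$ in pairs of equal order.

The manifold $Y_i$ is Seifert fibered over $Q_i$. By \eqref{eq:onto}, the abelianized orbifold group of $Q_i$ is generated by the circles of $\bdry Q_i$. Hence $Q_i$ is planar. Also, no two of its cone points have the same order $n$, since sending loops around them to $1$ and $-1$ would define a surjection to $\Z/n$ that kills $\bdry Q_i$. So every singular arc joins $Q_0$ to $Q_1$.

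Remove an open tubular neighborhood of the singular set from $R/C$. This leaves a $3$--manifold $N$, with planar surfaces $Q_0'\subset Q_0$ and $Q_1'\subset Q_1$ in its boundary. The circles of $\bdry Q_0'$ are joined bijectively to those of $\bdry Q_1'$ by annuli in $\bdry N$, namely the images of the sides and the tubes around the singular arcs. Product structures on these annuli give a homeomorphism $\bdry Q_0'\to\bdry Q_1'$, which preserves boundary orientations when $Q_i'$ is oriented like $F_i$. By planarity it extends to a homeomorphism $f\colon Q_0'\to Q_1'$.

The covering of $N$ induced by $R\to R/C$ is classified by a homomorphism $H_1(N)\to C$. The boundary circles generate $H_1(Q_0')$, and $f$ takes each to a circle homologous to it in $N$. So $f$ lifts $C$--equivariantly. Coning over the removed disks gives a homeomorphism $h\colon S_0\to S_1$ that commutes with $\psi$, and hence a homeomorphism $Y_0\to Y_1$.

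It remains to check the boundary. The lifted product structures on the sides give an equivariant map $j\colon\bdry S_0\to\bdry S_1$ that induces the matching. Over each circle of $\bdry Q_0$, both $h$ and $j$ are equivariant lifts of $f$, so they differ by a power of $\psi$. On the corresponding boundary torus, that power induces a map isotopic to the identity through the suspension flow. So our homeomorphism restricts to the matching.
\end{proof}

\begin{theorem}[Baker \cite{baker}]\label{thm:main}
Two tight fibered knots $K_0,K_1\subset S^3$ for which $K_0\#-K_1$ is ribbon are isotopic as oriented knots.
\end{theorem}

\begin{proof}
As above, we may assume both knots have positive genus. By Lemma~\ref{lem:annuli}, the tori swept out by $\bdry\A$ cut $E_i$ into the manifolds $Y_i$, one for each $\Phi$--orbit of pieces of $H$. The homeomorphisms $Y_0\to Y_1$ of Lemma~\ref{lem:match} agree up to isotopy on these tori, since each restricts to the matching. After adjusting them in collars, they glue to a homeomorphism $E_0\to E_1$. On $\bdry E_0$ it is the matching given by $P\times S^1$, so it preserves the oriented meridian and longitude. It therefore extends to a homeomorphism $(S^3,K_0)\to(S^3,K_1)$ that preserves both orientations, and $K_0=K_1$.
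\end{proof}

Concordant knots have slice difference, so we recover the consequence drawn in \cite{baker}.

\begin{corollary}
If every slice knot is ribbon, then distinct tight fibered knots are never concordant. \qed
\end{corollary}

\begin{remark}
Ribbonness entered only through (A), which also holds for homotopy ribbon knots, and tightness entered only through Lemma~\ref{lem:genus}. So the argument shows that any two fibered knots in $S^3$ are equal if $\phi_0\cup\mathrm{id}\cup\phi_1$ extends over a handlebody in which both fibers have least genus. It does not replace the theorems of Miyazaki and of Agol and Ren, which also cover fibered knots whose fibers may lack this property.
\end{remark}

\begin{thebibliography}{Wal68}

\bibitem[Ago10]{agol}
I.~Agol, \emph{The minimal volume orientable hyperbolic 2-cusped 3-manifolds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3723--3732.

\bibitem[AR26]{agolren}
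I.~Agol and Q.~Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884 (2026).

\bibitem[Bak16]{baker}
K.~L. Baker, \emph{A note on the concordance of fibered knots}, J. Topol. \textbf{9} (2016), 1--4.

\bibitem[Bon83]{bonahon}
F.~Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem[Bon02]{bonahonsurvey}
F.~Bonahon, \emph{Geometric structures on 3-manifolds}, Handbook of geometric topology, North-Holland, 2002, pp.~93--164.

\bibitem[CG83]{cassongordon}
A.~J. Casson and C.~McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. \textbf{74} (1983), 119--137.

\bibitem[Gor81]{gordon}
C.~McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

\bibitem[Hed10]{hedden}
M.~Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010), 617--629.

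\bibitem[JS79]{js}
W.~Jaco and P.~B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem[Joh79]{johannson}
K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math., vol.~761, Springer, 1979.

\bibitem[Miy94]{miyazaki}
K.~Miyazaki, \emph{Nonsimple, ribbon fibered knots}, Trans. Amer. Math. Soc. \textbf{341} (1994), 1--44.

\bibitem[Mor84]{morgan}
J.~W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, The Smith conjecture, Academic Press, 1984, pp.~37--125.

\bibitem[OS03]{os}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Wal68]{waldhausen}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

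\end{document}
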